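\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\fm{\mathfrak{m}}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\one{\mathbf{1}}
\allowdisplaybreaks

\title{Bifurcation theory for SPDEs: Lyapunov exponents and amplitude equations on all time scales}
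\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a stochastic partial differential equation with a stable cubic nonlinearity and additive noise of strength $\sigma$, at distance $O(\sigma)$ from a pitchfork bifurcation. Its finite-time Lyapunov exponents are known to follow those of the amplitude equation up to times of order $1/\sigma$. We remove this restriction on time.

We find the exponential rate of the probability of a positive exponent, valid at all times $t\gg1/\sigma$. For a class containing the Allen--Cahn equation and the Swift--Hohenberg equation with white noise, we approximate the exponent at every time $t\ge1$ with mean error $O(\sigma^2+\sigma^{3/2}t^{-1/2})$. This determines the top Lyapunov exponent up to $O(\sigma^2)$. We also prove convergence of the rescaled top exponent for higher-dimensional kernels.
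\end{abstract}

\section{Introduction}

This paper concerns the stability of solutions of
\begin{equation}\label{spde}
\begin{cases}
\mathrm{d}u=[Au+\nu u+\cF(u)]\dd t+\sigma\dd W_t,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $A$ is a non-positive operator with kernel $\cN$, $\cF$ is a stable cubic and $W$ is a Wiener process. The finite-time Lyapunov exponent (FTLE) $\lambda_t$ is the growth rate over $[0,t]$ of the linearization along $u$. It never exceeds $\nu$.

Let $\sigma$ be small, let $\kappa=\nu/\sigma$ be bounded, and suppose that $\dim\cN=1$. On the slow time scale $T=\sigma t$ the dominant mode is described by the amplitude equation
\[
\mathrm{d}b=(\kappa b-\gamma b^3)\dd T+\mathrm{d}\beta,\qquad\text{with FTLE}\qquad
\lambda^b_T=\kappa-\frac{3\gamma}{T}\int_0^Tb^2\dd S .
\]
Bl\"omker and Neam\c tu \cite[Theorem 6.1]{BN} proved for $\nu\approx\sigma$ that, with positive probability, $\lambda_{T/\nu}>\nu/4-C\nu^{3/2}/T$ for $T\le T_0$. There, and in the later works \cite{BB1,BB2,BB3}, the horizon $T_0$ is fixed before $\sigma\to0$. In \cite{BB2} an approximation that includes the limit $t\to\infty$ is described as out of reach. We give such an approximation for cubic nonlinearities.

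\paragraph{Main Results.}
In I.--III.\ the kernel is one-dimensional, as in \cite{BN}.
\begin{itemize}
\item[I.] \emph{Approximation at all times.} For all $t\ge1$,
\[
\E\,|\lambda_t-\sigma\lambda^b_{\sigma t}|\le C\big(\sigma^2+\sigma^{3/2}t^{-1/2}\big)
\]
(Theorem~\ref{thm:main1}). Under the assumptions of \cite{BN} alone, the upper bound on $\lambda_t$ holds for all $t$, and the lower bound holds with high probability up to times $e^{c/\sigma^2}$. The full statement holds under a non-degeneracy condition, which we verify for the Swift--Hohenberg equation with white noise. It also holds for the Allen--Cahn equation.

\item[II.] \emph{The top Lyapunov exponent.} Under the assumptions of \cite{BN} we have $\lambda_\infty\le\sigma\lambda^b_\infty+C\sigma^2<0$, where $\lambda_\infty^b$ is explicit. Whenever the full statement I.\ holds,
\[
\lambda_\infty=\sigma\lambda^b_\infty+O(\sigma^2)
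\]
(Corollary~\ref{cor:top}).

\item[III.] \emph{The probability of instability.} Under the assumptions of \cite{BN}, for fixed $\kappa$ and $\lambda^b_\infty<a<\kappa$,
\[
\P(\lambda_t>\sigma a)=\exp\big(-\sigma t\,(I(a)+o(1))\big)\qquad\text{as }\sigma\to0,\ \sigma t\to\infty,
\]
with no relation between the two limits (Theorem~\ref{thm:main2}). The rate $I(a)\in(0,\infty)$ is given by a one-dimensional eigenvalue problem. For $\kappa>0$ one may take $a=0$, or $a=\kappa/4$ as in \cite{BN}. As $\kappa\downarrow0$ we have $I(0)=3\gamma/(8\kappa)+O(1)$.

\item[IV.] \emph{Higher-dimensional kernels.} Assume the non-degeneracy condition, and that all tangent vectors of the amplitude equation grow at the same rate $\lambda^b_\infty$. Then $\lambda_\infty/\sigma\to\lambda^b_\infty$ (Theorem~\ref{thm:main3}). This covers the periodic Swift--Hohenberg equation.
\end{itemize}

\begin{remark}
The main difficulty is the lower bound as $t\to\infty$. Sooner or later the noise makes $u$ large, and the tangent vector may then be turned towards strongly damped modes. Without a maximum principle, no deterministic mechanism brings it back. We show that the noise does so: a short Girsanov shift of $u$ couples the tangent vector directly to the kernel (Lemma~\ref{l:return}).
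\end{remark}

\subsection{Known results}

\paragraph{Lyapunov exponents.}
For the scalar pitchfork with additive noise the top exponent is always negative \cite{CF}, but FTLEs can be positive once $\nu>0$ \cite{CDLR}. The latter result was extended to the Allen--Cahn equation in \cite{BEN}. Large deviations of FTLEs for SDEs are studied in \cite{BBBE,Bax2}, and our function $I$ is the rate function of the pitchfork SDE considered in \cite{BBBE}. For reaction-diffusion systems, Gess and Tsatsoulis \cite{GT} bound the top exponent from above. An expansion for SPDEs with multiplicative noise near a Hopf point is given in \cite{MNP}.

Without order preservation even the bound $\lambda_\infty>-\infty$ is delicate. Lower bounds were obtained by Hairer and Rosati \cite{HR} for linear SPDEs, and by Hairer, Punshon-Smith, Rosati and Yi \cite{HPRY} for linear equations driven by Navier--Stokes flows. We take from them the idea that noise makes high-frequency states unstable. Our implementation is different, and it gives a lower bound matching the upper bound.

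\paragraph{Amplitude equations.}
The approximation of invariant measures goes back to \cite{BH}. The approach of \cite{BN} to FTLEs was extended to fractional noise in \cite{BB1} and to quadratic nonlinearities in \cite{BB2}. The closest result to ours is due to Blessing and Bl\"omker \cite{BB3}. For each fixed $T$, they bound a truncated Wasserstein distance between the stationary laws of $\lambda_{T/\sigma}/\sigma$ and $\lambda^b_T$ by $C_T/\ln(1/\sigma)$. They allow quadratic terms and any finite-dimensional kernel. For the equations to which I.\ fully applies, Corollary~\ref{cor:top} bounds the untruncated distance by $C\sigma$, uniformly in $T\ge1$.

\paragraph{Possible Extensions.}
We do not treat quadratic nonlinearities, and the regime $\nu\gg\sigma$ appears only in Section~\ref{sec:stab}. We have no rate in IV. We do not know whether the lower bound in II.\ holds without any non-degeneracy.

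\paragraph{Structure of the manuscript.}
Section~\ref{sec:set} fixes the setting. Section~\ref{sec:stab} contains pathwise bounds for the linearization. Section~\ref{sec:ae} deals with the amplitude equation, and Section~\ref{sec:app} compares it with the SPDE uniformly in time. The main theorems are stated and proved in Section~\ref{sec:main} and applied in Section~\ref{sec:ex}.

\section{Setting and Assumptions}\label{sec:set}

Let $\cH$ be a real separable Hilbert space. The first three assumptions are always in force. For $\dim\cN=1$ they describe the setting of \cite{BN}.

\begin{assumptions}[Differential operator]\label{a}
The operator $A$ is self-adjoint and non-positive, with compact resolvent and kernel $\cN\ne\{0\}$.
\end{assumptions}

Let $P_c$ be the orthogonal projection onto $\cN$, let $P_s=\mathrm{Id}-P_c$, and let $\mu>0$ be the smallest non-zero eigenvalue of $-A$. The space $\cH^\alpha$, $\alpha\in\R$, has the norm $\|v\|_\alpha=\|(1-A)^\alpha v\|$. We write $|v|_A^2=\la-Av,v\ra\ge\mu\|P_sv\|^2$.

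\begin{assumptions}[Nonlinearity]\label{f}
For some $\alpha\in(0,1/2)$ and some Banach space $X$, the embeddings $\cH^\alpha\subset X\subset\cH$ are continuous and dense. Moreover $\cF(u)=\cF(u,u,u)$ for a bounded symmetric trilinear map $X^3\to X^*$, and for some $c_0>0$
\begin{equation}\label{mono}
\la\cF(u)-\cF(v),u-v\ra\le-c_0\|u-v\|_X^4 .
\end{equation}
\end{assumptions}

In particular $\la D\cF(u)v,v\ra\le0$ and $\|P_sv\|_X\le C|v|_A$.

\begin{assumptions}[Noise]\label{s}
The Wiener process $W$ is possibly cylindrical and has bounded covariance $Q$. The stochastic convolution $Z(t)=\int_0^te^{(t-s)A}\dd W_s$ has continuous paths in $X$. If $\cN=\R e$ with $\|e\|=1$, then $\la W,e\ra$ is a standard Brownian motion.
\end{assumptions}

The next assumption is used only where we say so.

\begin{assumptions}[Non-degeneracy]\label{n}\leavevmode
\begin{itemize}
\item[(i)] $Q$ has a bounded inverse.
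\item[(ii)] There is a separable Banach space $Y$ with continuous embeddings $\cH^{1/2}\subset Y\subset X$, in which $Z$ has continuous paths, such that
\[
\|v\|_Y^2\le C\|v\|\,\|v\|_{1/2},\qquad \|\cF(u_1,u_2,v)\|\le C\|u_1\|_Y\|u_2\|_Y\|v\| .
\]
\item[(iii)] There are $C,k\ge1$ with the following property. If $\|v\|=1$ and $\|v\|_{1/2}\le N$, then there are $h_1,h_2$ with $\|h_i\|_{1/2}\le CN^k$ such that $\varphi=\cF(h_1,h_2,v)$ satisfies $\|P_c\varphi\|=1$ and $\|\varphi\|_{-1/2}\le C$.
\end{itemize}
\end{assumptions}

When Assumptions~\ref{n} are not imposed we put $Y=X$. In both cases
\begin{equation}\label{Y}
\|v\|_Y^4\le C\big(\|v\|_X^4+\|v\|^2|v|_A^2\big).
\end{equation}
We set $\eps=\sqrt\sigma$ and $\kappa=\nu/\sigma$. From Section~\ref{sec:ae} on, $|\kappa|\le K$ for a fixed $K$, and $\sigma$ is sufficiently small. Initial data are always independent of $W$.

\begin{definition}
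A random variable $M$ is $\cO(a)$ if $\|M\|_{L^p(\Omega)}\le C_pa$ for every $p<\infty$. Initial data are \emph{admissible} if $\|u_0\|=\cO(\eps)$ and $\|P_su_0\|=\cO(\eps^2)$.
\end{definition}

Constants may depend on $A,\cF,Q,K$ and on the constants of admissibility, but not on $\sigma$ or $t$. The rescaled attractor used as initial datum in \cite{BN} is admissible. By Lemma~\ref{l:mom}, so is every stationary initial datum.

\subsection{Existence of solutions}

We use the solution theory of \cite[Theorem 2.8 and Remark 2.10]{BN}. For $u_0\in\cH$, equation \eqref{spde} has a pathwise unique solution, and $u-\sigma Z$ lies in $C([0,t];\cH)\cap L^2(0,t;\cH^{1/2})\cap L^4(0,t;X)$ for all $t$. With $B(t)=D\cF(u(t))$, the equation
\begin{equation}\label{lin}
\partial_tv=Av+B(t)v
\end{equation}
has a unique solution for each $v(0)\in\cH$, obtained by the Galerkin method. The computations in Section~\ref{sec:stab} are understood for spectral Galerkin approximations. They give upper bounds on $\|v\|$ and $\|P_sv\|$ and lower bounds on $\|P_cv\|$, which pass to weak limits. If $\alpha\le1/4$, as in our examples, no approximation is needed.

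\subsection{Finite-time Lyapunov exponents}

Let $\Phi(t,s)$ be the evolution operator of \eqref{lin} and $\Phi(t)=\Phi(t,0)$. Since $A$ and $B$ are dissipative, $\|\Phi(t,s)\|\le1$. The linearization of \eqref{spde} is $e^{\nu t}\Phi(t)$, so its FTLE is
\[
\lambda_t=\nu+\frac1t\ln\|\Phi(t)\|\le\nu .
\]
If the law of $u_0$ is an ergodic invariant measure, Kingman's theorem gives the top Lyapunov exponent
\begin{equation}\label{king}
\lambda_\infty=\lim_{t\to\infty}\lambda_t=\lim_{t\to\infty}\E\lambda_t=\inf_{t>0}\E\lambda_t\in[-\infty,\nu]\qquad\text{a.s.}
\end{equation}

\section{Pathwise stability estimates}\label{sec:stab}

In this section $\cN=\R e$, and $\nu\in\R$ and $\sigma>0$ are arbitrary. Put
\[
q(t)=-\la B(t)e,e\ra\ge0 .
\]

\begin{lemma}\label{l:path}
There are $C,\delta_0>0$ such that the following holds for all $t>0$.
\begin{itemize}
\item[(a)] $\ln\|\Phi(t)\|\le\int_0^t(-q+C\|u\|_X^4)\dd s$.
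\item[(b)] Suppose that $\int_j^{j+1}\|u\|_X^4\dd s\le\delta_0$ for all integers $0\le j<t$. Let $v$ solve \eqref{lin} with $v(0)\neq0$ and $\|P_sv(0)\|\le\frac12\|P_cv(0)\|$. Then
\[
\ln\frac{\|P_cv(t)\|}{\|P_cv(0)\|}\ge-\int_0^t(q+C\|u\|_X^4)\dd s-\frac{\|P_sv(0)\|^2}{\|P_cv(0)\|^2},
\]
and $\|P_sv(t)\|\le\frac12\|P_cv(t)\|$ if $t\ge1/\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v=xe+y$ with $y=P_sv$. For $M=C\|u\|_X^2$ with suitable $C$ we have $q\le M$ and $|\la By,e\ra|+|\la Be,y\ra|\le M|y|_A$.

(a) Since $\la By,y\ra\le0$ and $-\mu/2\le-q+q^2/(2\mu)$,
\begin{align*}
\tfrac12\partial_t\|v\|^2&\le-|y|_A^2-qx^2+M|x|\,|y|_A\\
&\le-\tfrac\mu2\|y\|^2+(\tfrac12M^2-q)x^2\le(CM^2-q)\|v\|^2 .
\end{align*}

(b) Let $w=y/x$. As long as $x\ne0$ and $\|w\|\le1$,
\[
\tfrac12\partial_t\|w\|^2=-|w|_A^2+\la B(e+w),w\ra+\|w\|^2(q-\la Bw,e\ra)\le-|w|_A^2+CM|w|_A .
\]
Therefore
\[
\partial_t\|w\|^2+|w|_A^2\le CM^2,\qquad
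\partial_t\ln|x|=-q+\la Bw,e\ra\ge-q-\tfrac14M^2-|w|_A^2 .
\]
Inserting the first inequality into the second and integrating gives the lower bound. In particular $x$ stays away from zero. The first inequality also gives $\|w(s)\|^2\le\frac14e^{-\mu s}+C\delta_0$. We choose $C\delta_0\le1/8$. Then $\|w\|$ never reaches $1$, and $\|w(t)\|\le1/2$ for $t\ge1/\mu$.
\end{proof}

Combined with the small-noise event used in \cite{CDLR,BN}, the lemma removes the restriction at short times in \cite[Theorem 6.1]{BN}, as expected in \cite[Remark 6.2]{BN}.

\begin{proposition}
Let $u_0$ take values in $\cN$, with $0$ in the support of its law. For all $t_0\in\N$ and $a<\nu$ we have $\P(\lambda_t>a\text{ for all }0<t\le t_0)>0$.
\end{proposition}

\begin{proof}
Let $m=\sup_{[0,t_0]}\|u_0+\sigma Z\|_X$. As $Z$ is centred Gaussian and independent of $u_0$, the variable $m$ is arbitrarily small with positive probability. For $m\le1$, \eqref{mono} shows that $\tilde u=u-u_0-\sigma Z$ satisfies
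\[
\partial_t\|\tilde u\|^2+c_0\|\tilde u\|_X^4\le C_\nu(\|\tilde u\|^2+m^2),\qquad\tilde u(0)=0 .
\]
Thus $\int_0^t\|u\|_X^4\dd s\le C_{\nu,t_0}m^2t$ and $\int_0^tq\dd s\le C_{\nu,t_0}mt$ for $t\le t_0$. For small $m$, Lemma~\ref{l:path}(b) with $v(0)=e$ gives $\lambda_t\ge\nu-C_{\nu,t_0}m$.
\end{proof}

\section{Lyapunov Exponents for Amplitude Equations}\label{sec:ae}

Let $f(b)=\kappa b+P_c\cF(b)$ for $b\in\cN$, and $\beta(T)=\eps P_cW(T/\sigma)$. The amplitude equation is
\begin{equation}\label{ae}
\mathrm{d}b=f(b)\dd T+\mathrm{d}\beta .
\end{equation}
When comparing it with \eqref{spde} we take $b(0)=P_cu_0/\eps$. Its FTLE is $\lambda^b_T=\kappa+T^{-1}\ln\|\Psi(T)\|$, where $\partial_T\Psi=P_cD\cF(b)\Psi$ on $\cN$ and $\Psi(0)=\mathrm{Id}$. The lemmas of this section are of a standard kind; compare \cite{BBBE,Bax2,FK}.

First let $\cN=\R e$, identified with $\R$, and put $\gamma=-\la\cF(e),e\ra>0$. Then $f(x)=\kappa x-\gamma x^3$ and $\Psi(T)=\exp(-3\gamma\int_0^Tb^2\dd S)$. The invariant law $\fm$ of \eqref{ae} has a density proportional to $\varrho(x)=\exp(\kappa x^2-\gamma x^4/2)$. Since $\int^\infty\mathrm{d}x/|f(x)|<\infty$, the transition semigroup is ultracontractive \cite{KKR}: at positive times it maps $L^2(\fm)$ boundedly into $L^\infty$. Hence $\E_x\phi(b(T))\to\int\phi\dd\fm$ uniformly in the initial point $x$, for all $\phi\in L^2(\fm)$. If $\E b(0)^2<\infty$, it follows that $\E\lambda_T^b$ converges to
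\begin{equation}\label{lb}
\lambda^b_\infty=\kappa-3\gamma\int x^2\dd\fm=\int f'\dd\fm=-2\int f^2\dd\fm<0 .
\end{equation}
For $p\ge0$ let $\cE(p)$ be the lowest eigenvalue of
\[
H_p=-\tfrac12\partial_x^2+\tfrac12(f^2+f')+3\gamma px^2\qquad\text{on }L^2(\R),
\]
and define
\begin{equation}\label{rate}
g(p)=\kappa p-\cE(p),\qquad I(a)=\sup_{p\ge0}\,(pa-g(p)).
\end{equation}

\begin{lemma}\label{l:g}
The function $g$ is analytic, and $g'$ is an increasing bijection from $(0,\infty)$ to $(\lambda^b_\infty,\kappa)$. On the latter interval $0<I<\infty$. As $\kappa\downarrow0$ we have $I(0)=3\gamma/(8\kappa)+O(1)$.
\end{lemma}

\begin{proof}
The operator $H_p$ has compact resolvent and a simple lowest eigenvalue. So $\cE$ is analytic, and it is concave by the variational principle. The ground state of $H_0$ is $\sqrt\varrho$, which gives $g(0)=0$ and $g'(0)=\lambda_\infty^b$. We have $\cE(p)=\sqrt{3\gamma p/2}+O(1)$, uniformly in $p\ge0$ and $|\kappa|\le K$. Indeed, the lower bound follows from $f^2+f'\ge-C$ by comparison with the harmonic oscillator. The upper bound follows for $p\ge1$ by testing with the oscillator's ground state, and for $p\le1$ by monotonicity. Hence $g$ is not affine, so it is strictly convex, and $g'(p)\to\kappa$. Finally $\sup_p(\sqrt{3\gamma p/2}-\kappa p)=3\gamma/(8\kappa)$.
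\end{proof}

\begin{lemma}\label{l:fk}
For $p,R>0$ there is $C_*$ such that for all sufficiently large $T$
\[
\sup_{x\in\R}\E_x\Psi(T)^p\le C_*e^{-\cE(p)T},\qquad
\inf_{|x|\le R}\E_x\big[\Psi(T)^p\one_{\{|b(T)|\le1\}}\big]\ge C_*^{-1}e^{-\cE(p)T}.
\]
\end{lemma}

\begin{proof}
The semigroup $S_T\phi(x)=\E_x[\Psi(T)^p\phi(b(T))]$ on $L^2(\fm)$ is unitarily equivalent to $e^{-TH_p}$. Hence $e^{\cE(p)T}S_T\phi\to\phi_p\int\phi\phi_p\dd\fm$ in $L^2(\fm)$, where the normalized ground state $\phi_p$ is positive and continuous. As $\Psi\le1$, the operator $S_1$ maps $L^2(\fm)$ boundedly into $L^\infty$. So $\phi_p$ is bounded and the convergence is uniform. Take $\phi=1$ and $\phi=\one_{[-1,1]}$.
\end{proof}

For a kernel of arbitrary dimension and fixed $\kappa$ we use the following condition: there is a number $\lambda_\infty^b$ such that
\begin{equation}\label{irr}
\kappa+\lim_{T\to\infty}\tfrac1T\ln\|\Psi(T)\vartheta\|=\lambda^b_\infty\quad\text{a.s., for all }b(0)\in\cN,\ \vartheta\in\cN\setminus\{0\}.
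\end{equation}

\begin{lemma}\label{l:irr}
Assume \eqref{irr} and fix $M>0$. Then $\kappa+T^{-1}\E\ln\|\Psi(T)\vartheta\|\to\lambda^b_\infty$, uniformly over random pairs $(b(0),\vartheta)$ independent of $\beta$ with $\|\vartheta\|=1$ and $\E\|b(0)\|^4\le M$.
\end{lemma}

\begin{proof}
Let $\vartheta_T=\Psi(T)\vartheta/\|\Psi(T)\vartheta\|$. The process $(b(T),\vartheta_T)$ is Feller, and $\ln\|\Psi(T)\vartheta\|$ is the time integral along it of $\phi(b,\vartheta)=\la D\cF(b)\vartheta,\vartheta\ra$. We have $|\phi|\le C\|b\|^2$, and $\sup_T\E\|b(T)\|^4\le C_M$ by It\^o's formula. Take any $T_j\to\infty$ and any sequence of initial laws as above. Along a subsequence, the laws averaged over $[0,T_j]$ converge to a stationary law, and the integrals of $\phi$ converge as well. By \eqref{irr} and Birkhoff's theorem, the limiting integral is $\lambda_\infty^b-\kappa$.
\end{proof}

\section{Approximation of the SPDE via Amplitude Equations}\label{sec:app}

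We work in the original time. Put $\bar b(t)=b(\sigma t)$ and decompose
\[
u=\eps\xi+z+r,\qquad \xi=P_cu/\eps,\quad z=\sigma P_sZ,\quad r=P_su-z .
\]
For $t\ge s$ let $Z^s(t)=\int_s^te^{(t-s')A}\dd W_{s'}$ and $\tilde u=u-\sigma Z^s$. Then $\partial_t\tilde u=A\tilde u+\nu u+\cF(u)$, so \eqref{mono} and Young's inequality give
\begin{equation}\label{energy}
\partial_t\|\tilde u\|^2+2|\tilde u|_A^2+c_0\|\tilde u\|_X^4\le C\big(\nu^2+\sigma^4\|Z^s\|_X^4\big).
\end{equation}
Comparison with a Riccati equation yields the usual coming down from infinity (see \cite{BH,BB3}):
\begin{equation}\label{down}
\|u(t)\|\le\min\{\|u(s)\|,\,C(t-s)^{-1/2}\}+C|\nu|^{1/2}+C\sigma\sup_{[s,t]}\|Z^s\|_X .
\end{equation}

\begin{lemma}\label{l:mom}
(a) For admissible $u_0$ and some $c_1>0$ we have, uniformly in $t\ge0$,
\begin{gather}
\sup_{[t,t+1]}\big(\|\xi\|+\|\bar b\|+\|P_sZ\|_Y\big)=\cO(1),\label{m1}\\
\sup_{[t,t+1]}\|r\|^2+\int_t^{t+1}\big(|r|_A^2+\|r\|_X^4\big)\dd s=\cO(\eps^6+\eps^4e^{-2c_1t}),\label{m2}\\
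\int_t^{t+1}\|u\|_Y^4\dd s=\cO(\sigma^2).\label{m3}
\end{gather}
(b) For arbitrary $u_0$ and $t\ge1/\sigma$, the variable $u(t)$ is admissible, with constants independent of $u_0$ and $t$.
\end{lemma}

\begin{proof}
Split $P_sZ$ into the contributions of unit time intervals. Fernique's theorem and the bound $\|e^{tA}P_s\|_{\cH\to Y}\le Ce^{-\mu t}$ for $t\ge1$ give the claim on $P_sZ$. A union bound for $P_sZ$ and Brownian scaling for $P_cZ$ then give $\sup_{[0,1/\sigma]}\|Z\|_X=\cO(1/\eps)$. We apply \eqref{down} with $s=(t-\frac1{2\sigma})_+$. It shows that $\sup_{[t,t+1]}\|u\|=\cO(\eps)$, for all $t$ if $u_0$ is admissible and for $t\ge\frac1{2\sigma}$ in general. The same argument applies to $\eps\bar b$, which solves an equation of the form \eqref{spde} in $\cN$. This proves \eqref{m1}.

Next, $\partial_tr=Ar+\nu(r+z)+P_s\cF(u)$, and by \eqref{mono}
\[
\la\cF(u),r\ra\le-c_0\|r\|_X^4+C\|\eps\xi+z\|_X^3|r|_A .
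\]
Since $\nu$ is small,
\[
\partial_t\|r\|^2+2c_1\big(\|r\|^2+|r|_A^2+\|r\|_X^4\big)\le C\big(\|\eps\xi+z\|_X^6+\nu^2\|z\|_X^2\big)=\cO(\eps^6).
\]
Gronwall's lemma and Minkowski's inequality give \eqref{m2}, and \eqref{m3} follows with \eqref{Y}. For (b), start the last argument at time $\frac1{2\sigma}$, where $\|r\|=\cO(\eps)$.
\end{proof}

By (b), every invariant measure is the law of an admissible datum. Invariant measures exist by the Krylov--Bogoliubov argument, because $z$ converges in law and $\cH^{1/2}\subset\cH$ is compact.

\begin{lemma}\label{l:quiet}
For each $\delta>0$ there are $\rho,\rho'>0$ and $n_0\in\N$ such that the following holds for small $\sigma$. Call the block $J=[jn_0,(j+1)n_0]$, $j\ge0$, \emph{quiet} if $\sigma\sup_J\|Z^{jn_0}\|_Y\le\rho'$.
\begin{itemize}
\item[(a)] Blocks are quiet independently, with probability $1-p_\sigma$, where $p_\sigma\le Ce^{-c/\sigma^2}$.
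\item[(b)] At the end of a quiet block, $\|u\|\le\rho$.
\item[(c)] If $\|u\|\le\rho$ at the start of a quiet block $J$, then $\int_J(\|u\|_X^4+\|u\|_Y^4)\dd s\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the independence of increments and Fernique's theorem. In (c), by \eqref{energy} and \eqref{Y}, the integral is at most $C(m+m^2)$ with $m=\rho^2+n_0(\nu^2+\rho'^4)$. Choose first $\rho$ small, then $n_0$ so that $Cn_0^{-1/2}\le\rho/2$ in \eqref{down}, and finally $\rho'$ and $\sigma$ small. This gives (b) and (c).
\end{proof}

For the rest of this section $u_0$ is admissible. We call a process $\Pi$ \emph{tame} if $\sup_{[t,t+1]}|\Pi|=\cO(1)$ uniformly in $t$. We write $R\in\cR_j$ if
\[
\int_t^{t+1}\|R\|\dd s=\cO(\eps^j+\eps^{j-1}e^{-c_1t})\quad\text{uniformly in }t .
\]
The class $\cR_j$ is stable under multiplication by tame processes. Its elements satisfy $\int_0^t\|R\|\dd s=\cO(\eps^jt+\eps^{j-1})$ for $t\ge1$. By \eqref{m2}, $\|r\|_X\in\cR_3$ and $\|r\|_X^2,\|r\|_X^3\in\cR_5$. Expanding the cubic therefore gives
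\begin{equation}\label{xi}
\mathrm{d}\xi=\big[\sigma f(\xi)+3\eps^3P_c\cF(\xi,\xi,P_sZ)+R\big]\dd t+\eps\dd P_cW,\qquad R\in\cR_4,
\end{equation}
whereas $\mathrm{d}\bar b=\sigma f(\bar b)\dd t+\eps\dd P_cW$. We first record a version of the known approximation on a fixed slow time interval.

\begin{lemma}\label{l:fin}
For fixed $T\ge1$ we have $\sup_{[0,T/\sigma]}\|\xi-\bar b\|=\cO(\eps)$. Under Assumptions~\ref{n} also $\|\Phi(T/\sigma)-\Psi(T)P_c\|=\cO(\eps)$. The constants depend on $T$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{xi} and $\la f(x)-f(x'),x-x'\ra\le K\|x-x'\|^2$. For the second, let $v$ solve \eqref{lin} with $\|v(0)\|=1$. Variation of constants and $\|v\|\le1$ give
\[
\|P_sv(t)\|\le e^{-\mu t}+\int_0^te^{-\mu(t-s)}\|B\|\dd s .
\]
Since $D\cF(\eps\bar b)$ is dissipative,
\[
\|P_cv(T/\sigma)-\Psi(T)P_cv(0)\|\le\int_0^{T/\sigma}\big(\|B-D\cF(\eps\bar b)\|+\|B\|\,\|P_sv\|\big)\dd s .
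\]
In $L^2(0,T/\sigma)$, the functions $\|B\|$ and $\|u-\eps\bar b\|_Y$ have norm $\cO(\eps)$, while $\|u\|_Y+\eps\|\bar b\|$ and the bound on $\|P_sv\|$ have norm $\cO(1)$. Now apply the Cauchy--Schwarz inequality to both displays.
\end{proof}

The next estimate has no time horizon. Its proof combines an It\^o corrector, as in \cite{BHP}, with a change of distance of the kind used for one-dimensional couplings in \cite{CW}.

\begin{theorem}\label{thm:app}
Let $\dim\cN=1$ and $G(x)=x+x^3$. For all $t\ge1$,
\begin{align}
\E\int_0^t|G(\xi)-G(\bar b)|\dd s&\le C(\sigma t+\eps),\label{app1}\\
\E\Big|\int_0^tq\dd s+\ln\Psi(\sigma t)\Big|&\le C\big(\sigma^2t+\sigma^{3/2}\sqrt t\big).\label{app2}
\end{align}
\end{theorem}

\begin{proof}
Below, $\Pi$ and $R$ denote varying tame processes and elements of $\cR_4$.

\emph{1st step: the corrector.} Let $\ell(y)=\la\cF(e,e,y),e\ra$, so that $\ell\in X^*\subset\cH^{-\alpha}$. Put $e'=(-A)^{-1}P_s\ell\in\cH^{1/2}$, $w=\la W,e\ra$ and $w'=\la W,e'\ra$. The process $\zeta=\la P_sZ,e'\ra$ is tame and satisfies
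\[
\mathrm{d}\zeta=-\ell(P_sZ)\dd t+\mathrm{d}w',\qquad\zeta(0)=0 .
\]
This follows by spectral truncation, since $\int_0^tP_sZ\dd s\in\cH^{1/2}$. Indeed, a computation in the eigenbasis of $A$ gives $\E|\int_0^tP_sZ\dd s|_A^2\le Ct\,\E\|Z(1)\|^2$.

Let $\eta=\xi+3\eps^3\xi^2\zeta$. In It\^o's formula for $\eta$, the term $3\eps^3\xi^2\ell(P_sZ)$ of \eqref{xi} cancels. The drift of $\xi$ lies in $\cR_2$, the covariation of $\xi$ and $\zeta$ is $\eps\la Qe,e'\ra t$, and $f(\eta)-f(\xi)=\eps^3\Pi$. Hence
\[
\mathrm{d}\eta=[\sigma f(\eta)+R]\dd t+\eps\dd w+3\eps^3\xi^2\dd w'+6\eps^4\xi\zeta\dd w,\qquad\eta(0)=\bar b(0).
\]

\emph{2nd step: a contracting distance.} Define $h$ by $h(0)=0$ and
\[
h'(x)=\frac2{\varrho(x)}\int_x^\infty G\varrho\dd y,\qquad\text{so that}\qquad\tfrac12h''+fh'=-G .
\]
The function $h'$ is even and positive. For large $x$, the functions $G$ and $-f$ are comparable, and $-2\int_x^\infty f\varrho\dd y=\varrho(x)$. Thus $c\le h'\le C$ on $\R$, and $h''$ grows at most polynomially, uniformly in $|\kappa|\le K$.

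The process $\Delta=h(\eta)-h(\bar b)$ has drift $-\sigma(G(\eta)-G(\bar b))+R$. Since $|h'(\eta)-h'(\bar b)|\le\Pi|\Delta|$, its quadratic variation has density at most $\sigma\Pi(\Delta^2+\sigma^2)$. Let $\chi(x)=(\sigma^2+x^2)^{1/2}$. Then
\[
\chi''(x)(x^2+\sigma^2)\le\sigma,\qquad(1-|\chi'(x)|)\,|x|\le\sigma .
\]
The difference $G(\eta)-G(\bar b)$ has the sign of $\Delta$ and modulus at most $\Pi|\Delta|$. So the drift of $\chi(\Delta)$ is at most
\[
-\sigma|G(\eta)-G(\bar b)|+|R|+\sigma^2\Pi .
\]
We take expectations and use $\chi(\Delta(t))\ge\sigma=\chi(\Delta(0))$. This gives \eqref{app1} with $\eta$ in place of $\xi$. As $G(\eta)-G(\xi)=\eps^3\Pi$, \eqref{app1} follows.

\emph{3rd step: the integral of $q$.} Expanding $q=-3\la\cF(u,u,e),e\ra$ gives
\[
q=3\gamma\sigma\xi^2-6\eps^3\xi\,\ell(P_sZ)+R .
\]
We have $\ln\Psi(\sigma t)=-3\gamma\sigma\int_0^t\bar b^2\dd s$ and $|\xi^2-\bar b^2|\le|G(\xi)-G(\bar b)|$. So \eqref{app1} controls the first term. For the second,
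\[
\int_0^t\xi\,\ell(P_sZ)\dd s=-\xi(t)\zeta(t)+\int_0^t\xi\dd w'+\int_0^t\zeta\dd\xi+\eps\la Qe,e'\ra t ,
\]
whose $L^1(\Omega)$-norm is at most $C(\sqrt t+\eps t)$. This proves \eqref{app2}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Approximation at all times}

\begin{theorem}\label{thm:main1}
Let $\dim\cN=1$, let $|\nu|\le K\sigma$ and let $u_0$ be admissible. There are $\sigma_0,\rho,c,C>0$ such that the following holds for all $\sigma\le\sigma_0$ and $t\ge1$, with $\mathrm{err}(t)=C(\sigma^2+\sigma^{3/2}t^{-1/2})$.
\begin{itemize}
\item[(a)] $\E(\lambda_t-\sigma\lambda^b_{\sigma t})_+\le\mathrm{err}(t)$.
\item[(b)] There is an event $\Omega_t$ with $\P(\Omega_t^c)\le\P(\|u_0\|>\rho)+Cte^{-c/\sigma^2}$ such that $\E[\one_{\Omega_t}|\lambda_t-\sigma\lambda^b_{\sigma t}|]\le\mathrm{err}(t)$.
\item[(c)] Under Assumptions~\ref{n}, $\E|\lambda_t-\sigma\lambda^b_{\sigma t}|\le\mathrm{err}(t)$.
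\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
We have $t(\lambda_t-\sigma\lambda^b_{\sigma t})=\ln\|\Phi(t)\|-\ln\Psi(\sigma t)$. So (a) follows from Lemma~\ref{l:path}(a), \eqref{m3} and \eqref{app2}. For (b), take $\delta=\delta_0$ in Lemma~\ref{l:quiet}. Let $\Omega_t$ be the event that $\|u_0\|\le\rho$ and all blocks meeting $[0,t]$ are quiet. On it, Lemma~\ref{l:path}(b) with $v(0)=e$ gives the matching lower bound.
\end{proof}

To prepare (c), we impose Assumptions~\ref{n} and allow $\cN$ to have any dimension. Now $B(t)$ is a bounded dissipative operator on $\cH$, and $\|B\|\le C\|u\|_Y^2$ is locally square integrable. Solutions of \eqref{lin} with data in $\cH^{1/2}$ are therefore strong. For a non-zero solution put $\hat v=v/\|v\|$, and let $\Lambda=|\hat v|_A^2$ be its Dirichlet quotient. Then
\begin{equation}\label{norm}
-\Lambda-\|B\|\le\partial_t\ln\|v\|=-\Lambda+\la B\hat v,\hat v\ra\le-\Lambda .
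\end{equation}
As in the classical proof of backward uniqueness \cite{BT},
\[
\partial_t\Lambda=-2\|(A+\Lambda)\hat v\|^2-2\la(A+\Lambda)\hat v,B\hat v\ra .
\]
Since $\|(A+\Lambda)\hat v\|^2=\|A\hat v\|^2-\Lambda^2\ge\Lambda(\mu-\Lambda)$, we obtain
\begin{equation}\label{dq}
\partial_t\Lambda\le-\Lambda(\mu-\Lambda)_++\|B\|^2 .
\end{equation}
In particular $v$ never vanishes. The inequality pushes $\Lambda$ down only while $\Lambda<\mu$. The next lemma treats large values. In it we use Lemma~\ref{l:quiet} with a constant $\delta\le1$ that is fixed in the second step of the proof.

\begin{lemma}\label{l:return}
Let $\sigma$ be small and $N\ge1/\sigma$. There is a multiple $L\le C\ln N$ of $n_0$ such that
\[
\P\big(\Lambda(t)\le\mu/2\text{ for some }t\in[0,L]\big)\ge N^{-1/2}
\]
for all deterministic initial data $u_0,v_0$ with $\|u_0\|\le\rho$, $\|v_0\|=1$ and $\|v_0\|_{1/2}\le N$.
\end{lemma}

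\begin{proof}
Let $\cQ$ be the event that all blocks in $[0,L]$ are quiet. The first three steps are pathwise on $\cQ$.

\emph{1st step: four nearby paths.} Take $h_1,h_2,\varphi$ from Assumptions~\ref{n}(iii) for $v_0$. Put
\[
\tau=N^{-8k-4},\qquad\eta=\tau N^{-k-1},\qquad H_i(t)=\one_{[0,\tau]}(t)\sin(\pi t/\tau)\,e^{tA}h_i .
\]
Then $\|H_i\|_Y\le CN^k$. For $\theta\in[0,\eta]^2$ let $u^\theta=u+\theta_1H_1+\theta_2H_2$, and let $\Phi^\theta$ be the evolution operator of \eqref{lin} along $u^\theta$. It is a contraction, and it is smooth in $\theta$ by the Dyson series. Moreover $\int_0^\tau\|u^\theta\|_Y^4\dd s\le C$. Differentiating twice gives
\[
\partial_{\theta_1}\partial_{\theta_2}\Phi^\theta(\tau)v_0=6\int_0^\tau\Phi^\theta(\tau,s)\,\cF\big(H_1,H_2,\Phi^\theta(s)v_0\big)\dd s+J .
\]
Here $J$ consists of two double integrals, each containing both operators $6\cF(u^\theta,H_i,\cdot)$. Thus
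\[
\|J\|\le CN^{2k}\Big(\int_0^\tau\|u^\theta\|_Y\dd s\Big)^2\le CN^{2k}\tau^{3/2}.
\]
For $0\le s\le t\le\tau$ we also have
\[
\|\Phi^\theta(t,s)-e^{(t-s)A}\|\le C\tau^{1/2},\quad\|e^{sA}v_0-v_0\|\le N\tau^{1/2},\quad\|e^{sA}h_i-h_i\|_Y\le CN^k\tau^{1/4}.
\]
The first bound is Duhamel's formula, and the last uses the interpolation inequality in Assumptions~\ref{n}(ii). By the choice of $\tau$, it follows that
\[
\Big\|\frac1{3\tau}\partial_{\theta_1}\partial_{\theta_2}\Phi^\theta(\tau)v_0-\bar\varphi\Big\|\le\frac CN,\qquad
\bar\varphi:=\frac2\tau\int_0^\tau\sin^2(\pi s/\tau)\,e^{(\tau-s)A}\varphi\dd s .
\]
Note that $P_c\bar\varphi=P_c\varphi$ and $\|\bar\varphi\|_{-1/2}\le C$. Average over $\theta\in[0,\eta]^2$. Since $N$ is large, the vector
\[
d=\frac1{3\tau\eta^2}\sum_{i,j\in\{0,1\}}(-1)^{i+j}\,\Phi^{(i\eta,j\eta)}(\tau)v_0
\]
satisfies $\|P_cd\|\ge1/2$ and $\|d\|_{-1/2}\le C$.

\emph{2nd step: the vector $d$ decays slowly.} Let $y(t)=\Phi(t,\tau)d$, and let $t_1\ge2$ be an integer with $t_1+1\le L$. We have $\int_0^{t_1+1}\|e^{sA}d\|^2\dd s\le Ct_1\|d\|_{-1/2}^2$ and $\int_0^{t_1+1}\|B\|^2\dd s\le Ct_1\delta$. For $t\in[t_1,t_1+1]$, Duhamel's formula therefore gives
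\[
\|y(t)-P_cd\|\le\|e^{(t-\tau)A}P_sd\|+\int_\tau^t\|B(s)\|\,\|e^{(s-\tau)A}d\|\dd s\le Ce^{-\mu t_1}+Ct_1\sqrt\delta .
\]
We fix first $t_1$ and then $\delta$, independently of $N$ and $\sigma$, so that $\|y\|\ge1/4$ on $[t_1,t_1+1]$ and $\|y(t_1+1)\|\ge e^{-\mu/16}\|y(t_1)\|$. By \eqref{norm}, the Dirichlet quotient of $y$ is at most $\mu/16$ at some time $t_2\in[t_1,t_1+1]$. We decrease $\delta$ if necessary. Then \eqref{dq} keeps the quotient below $\mu/16+C\delta\le\mu/8$ on $[t_2,L]$, and $\int_0^L\|B\|\dd s\le\mu L/8$. Now \eqref{norm} yields
\[
\|y(L)\|\ge\tfrac14e^{-\mu L/4}.
\]

\emph{3rd step: one of the four paths succeeds.} Let $L\ge t_1+1$ be the smallest multiple of $n_0$ with $\frac3{16}\tau\eta^2>e^{-\mu L/4}$. Then $L\le C\ln N$. Let $S$ be the set of paths in $L^4(0,L;Y)$ along which the solution of \eqref{lin} starting in $v_0$ satisfies $\|v(L)\|>e^{-\mu L/2}$. By \eqref{norm}, $u\in S$ implies the event in the lemma.

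All the paths $u^\theta$ agree with $u$ after time $\tau$. Hence $3\tau\eta^2y(L)$ is a signed sum of the four vectors $\Phi^\theta(L)v_0$, $\theta\in\{0,\eta\}^2$. So on $\cQ$ at least one of these four paths lies in $S$. Consequently there is a deterministic $\theta$ with
\[
\P(\cQ\cap\{u^\theta\in S\})\ge\tfrac14\P(\cQ).
\]

\emph{4th step: change of measure.} Put $H=u^\theta-u$. The path $u^\theta$ solves \eqref{spde} with $W$ replaced by $W+\int_0^\cdot\psi\dd s$, where
\[
\sigma\psi=\partial_tH-AH-\nu H-\cF(u+H)+\cF(u).
\]
The process $\psi$ is adapted and vanishes after $\tau$. Since $\sigma N\ge1$,
\[
\|\psi\|\le C\sigma^{-1}\eta N^k\big(\tau^{-1}+\|u\|_Y^2\big)\le C\big(1+\tau\|u\|_Y^2\big).
\]
Thus $\int_0^\tau\|Q^{-1/2}\psi\|^2\dd s<C_1$ on $\cQ$, for a constant $C_1$. Switch $\psi$ off when this integral reaches $C_1$, and let $u^*$ be the solution driven by the resulting shifted noise. By pathwise uniqueness $u^*=u^\theta$ on $\cQ$. By Girsanov's theorem there is a density $M$ with $\E M^{-1}\le e^{C_1}$ such that $u^*$ has under $M\dd\P$ the law of $u$ under $\P$. The Cauchy--Schwarz inequality gives
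\[
\tfrac1{16}\P(\cQ)^2\le\P(u^*\in S)^2\le\E[M\one_{\{u^*\in S\}}]\,\E M^{-1}\le e^{C_1}\P(u\in S).
\]
Finally $\P(\cQ)\ge(1-p_\sigma)^L\ge N^{-Cp_\sigma}$. Since $p_\sigma\to0$ and $N\ge1/\sigma$, we get $\P(u\in S)\ge N^{-1/2}$ for small $\sigma$.
\end{proof}

\begin{proposition}\label{p:dq}
Let Assumptions~\ref{n} hold, let $u_0$ be admissible and let $v(0)\in\cN\setminus\{0\}$ be deterministic. Then $\sup_{t\ge0}\E\Lambda(t)\le C\sigma^2$.
\end{proposition}

\begin{proof}
Put $V(s,t)=\int_{s_+}^t\|B\|^2\dd s'$. By \eqref{m3}, $V(s,t)=\cO(\sigma^2(t-s))$ for $t-s\ge1$. By \eqref{dq}, $\Lambda(t)\le\Lambda(s)+V(s,t)$.

\emph{1st step: long excursions are unlikely.} For integers $j\ge0$ and $m\ge m_0:=\lceil1/\sigma\rceil$, let $E_{j,m}$ be the event that $\Lambda\le\mu/2$ somewhere in $[j,j+1]$ and $\Lambda>\mu/2$ throughout $[j+1,j+m]$. We have $\P(V(j,j+m)>m^2/2)\le C_pm^{-p}$ for every $p$. Outside this event, $E_{j,m}$ implies that
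\begin{equation}\label{stuck}
\mu/2<\Lambda\le m^2-1
\end{equation}
throughout $[j+1,j+m]$. Take $L$ from Lemma~\ref{l:return} with $N=m$. The interval $[j+1,j+m]$ contains at least $cm/\ln m$ consecutive intervals of length $n_0+L$ that start at multiples of $n_0$.

Consider one of them, and condition on its past. With probability at least $1/2$ its first block is quiet. At the end of that block $\|u\|\le\rho$, and either \eqref{stuck} fails or $\|\hat v\|_{1/2}\le m$. In the second case Lemma~\ref{l:return} applies, by the Markov property of $(u,v)$. So \eqref{stuck} fails somewhere in the interval with conditional probability at least $\frac12m^{-1/2}$. Therefore
\[
\P(E_{j,m})\le C_pm^{-p}+\exp(-c\sqrt m/\ln m)\le C_p'm^{-p}.
\]
Let $\Theta(t)=t-\max\{s\le t:\Lambda(s)\le\mu/2\}$, which is well defined as $\Lambda(0)=0$. If $\Theta(t)>m+1$, then $E_{\lfloor t\rfloor-m',m'}$ occurs for some $m'>m$. Hence, for every $p$,
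\begin{equation}\label{tail}
\sup_{t\ge0}\P(\Theta(t)>m+1)\le C_pm^{-p},\qquad m\ge m_0 .
\end{equation}

\emph{2nd step: the mean.} We have $\Lambda(t)\le\mu/2+V(t-\Theta(t),t)$. Splitting according to the value of $\Theta(t)$, the Cauchy--Schwarz inequality and \eqref{tail} give
\[
\E\Lambda(t)^2\le C+C\sum_{m\ge m_0}m^2\,\P(\Theta(t)>m+1)^{1/2}\le C .
\]
Let $t'=(t-m_0)_+$, and let $\Omega'$ be the event that $\Theta(t')\le m_0+1$ and $V(t-2m_0-1,t)\le\mu/4$. This value of $V$ is $\cO(\sigma)$, so $\P(\Omega')\ge1-C\sigma^4$. The complement of $\Omega'$ thus contributes at most $C\sigma^2$ to $\E\Lambda(t)$. On $\Omega'$ we have $\Lambda\le3\mu/4$ throughout $[t',t]$. There \eqref{dq} gives, using $\Lambda(0)=0$ if $t'=0$,
\[
\Lambda(t)\le\mu e^{-\mu m_0/4}+\int_0^te^{-\mu(t-s)/4}\|B\|^2\dd s .
\]
By \eqref{m3}, the right-hand side has mean at most $C\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}(c)]
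Let $v(0)=e$. Since $\|P_s\hat v\|^2\le\Lambda/\mu$,
\[
\la B\hat v,\hat v\ra\ge-q-2\|B\|\,\|P_s\hat v\|\ge-q-\Lambda-C\|B\|^2 .
\]
By \eqref{norm}, $\ln\|\Phi(t)\|\ge-\int_0^t(q+2\Lambda+C\|B\|^2)\dd s$. We conclude with Proposition~\ref{p:dq}, \eqref{m3}, \eqref{app2} and part (a).
\end{proof}

\begin{corollary}\label{cor:top}
Let $\dim\cN=1$, let $|\nu|\le K\sigma$ and let $\sigma$ be small. For every ergodic invariant measure, $\lambda_\infty\le\sigma\lambda_\infty^b+C\sigma^2<0$. If the conclusion of Theorem~\ref{thm:main1}(c) holds, then
\[
|\lambda_\infty-\sigma\lambda^b_\infty|\le C\sigma^2,\qquad
\sup_{T\ge1}\mathcal W_1\big(\mathrm{Law}(\lambda_{T/\sigma}/\sigma),\,\mathrm{Law}_{\fm}(\lambda^b_T)\big)\le C\sigma .
\]
Here $\mathcal W_1$ is the Wasserstein distance, and both equations are stationary.
\end{corollary}

\begin{proof}
For the claims on $\lambda_\infty$, let $t\to\infty$ in Theorem~\ref{thm:main1} and use \eqref{king} and \eqref{lb}. Next, divide \eqref{app1} by $t$ and let $t\to\infty$. As $\xi$ is stationary and the law of $\bar b(t)$ tends to $\fm$ in $\mathcal W_1$, we get $\mathcal W_1(\mathrm{Law}(\xi(0)),\fm)\le C\sigma$. Two solutions $b,b'$ of \eqref{ae} stay ordered, so It\^o's formula for the function $h$ of Theorem~\ref{thm:app} gives
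\[
\E\int_0^T|b^2-b'^2|\dd S\le\E\int_0^T|G(b)-G(b')|\dd S\le C\,\E|b(0)-b'(0)| .
\]
Take $b'$ stationary, couple the initial values optimally, and apply Theorem~\ref{thm:main1}(c).
\end{proof}

\subsection{The probability of instability}

This subsection does not use Assumptions~\ref{n}.

\begin{theorem}\label{thm:main2}
Let $\dim\cN=1$, let $\nu=\kappa\sigma$ with $\kappa$ fixed, and let $u_0$ be admissible. Let $g$ and $I$ be given by \eqref{rate}. For all $p>0$ and $a\in(\lambda^b_\infty,\kappa)$,
\[
\frac1{\sigma t}\ln\E e^{pt\lambda_t}\to g(p),\qquad\frac1{\sigma t}\ln\P(\lambda_t>\sigma a)\to-I(a)
\]
along every sequence $(\sigma,t)$ with $\sigma\to0$ and $\sigma t\to\infty$.
\end{theorem}

\begin{proof}
Choose $R\ge2$ with $\P(\|P_cu_0\|>R\eps)\le1/4$ for all $\sigma$. Take $C_*$ from Lemma~\ref{l:fk}, fix a large $T$, and put $m_T=e^{-\cE(p)T}$. By \eqref{m3} and \eqref{app2},
\begin{equation}\label{block}
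\E\Big|\int_0^{T/\sigma}q\dd s+\ln\Psi(T)\Big|+\E\int_0^{T/\sigma}\|u\|_X^4\dd s\le C\sigma T ,
\end{equation}
uniformly over initial data with given constants of admissibility. We also use that $x\mapsto e^{px}$ is Lipschitz on $(-\infty,0]$.

\emph{1st step: upper bound.} For any starting point, $u(1/\sigma)$ is admissible with universal constants, and $\|\Phi(1/\sigma)\|\le1$. Lemma~\ref{l:path}(a), Lemma~\ref{l:fk} and \eqref{block} thus give, for small $\sigma$,
\[
\sup_{u(0)\in\cH}\E\|\Phi((T+1)/\sigma)\|^p\le2C_*m_T .
\]
By the Markov property, $\E\|\Phi(t)\|^p\le(2C_*m_T)^{\lfloor\sigma t/(T+1)\rfloor}$ for all $t$.

\emph{2nd step: lower bound.} By Lemma~\ref{l:mom}(b) we can choose $M$ such that $\P(\|P_su(T/\sigma)\|>M\sigma)\le m_T/(4C_*)$ for every starting point. We also require $\P(\|P_su_0\|>M\sigma)\le1/4$. Let
\[
\cK=\big\{(u,v):\|P_cu\|\le R\eps,\ \|P_su\|\le M\sigma,\ v\ne0,\ \|P_sv\|\le\tfrac12\|P_cv\|\big\}.
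\]
Start $(u,v)$ at a point of $\cK$. The datum $u(0)$ is admissible with constants depending only on $R$ and $M$, and $\|u(0)\|\le\rho$ for small $\sigma$. Apply Lemma~\ref{l:quiet} with $\delta=\delta_0$, and Lemma~\ref{l:fin}. With probability tending to one, uniformly on $\cK$, all blocks meeting $[0,T/\sigma]$ are quiet and $|\xi(T/\sigma)-b(T)|\le1$. Then Lemma~\ref{l:path}(b) applies. If moreover $|b(T)|\le1$ and $\|P_su(T/\sigma)\|\le M\sigma$, the pair is back in $\cK$ at time $T/\sigma$. With \eqref{block} and Lemma~\ref{l:fk} we obtain, for small $\sigma$,
\[
\E\Big[\frac{\|P_cv(T/\sigma)\|^p}{\|P_cv(0)\|^p}\,\one_{\cK}\big(u(T/\sigma),v(T/\sigma)\big)\Big]\ge c_*m_T,\qquad c_*=\frac{e^{-p/4}}{2C_*}.
\]
Now $\P((u_0,e)\in\cK)\ge1/2$, and $\|\Phi(t)\|$ is non-increasing. By the Markov property, $\E\|\Phi(t)\|^p\ge\frac12(c_*m_T)^{\lceil\sigma t/T\rceil}$ for all $t$.

The constants $C_*$ and $c_*$ do not depend on $T$. Passing to the limit along the sequence and then letting $T\to\infty$ proves the first claim.

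\emph{3rd step: probabilities.} We use the tilting argument of the G\"artner--Ellis theorem. By Lemma~\ref{l:g} there is $p>0$ with $g'(p)=a$, and $I(a)=pa-g(p)$. Chebyshev's inequality gives the upper bound. Let $p'>p$, and weight $\P$ by the normalized density $e^{p't\lambda_t}$. By the first claim for exponents near $p'$ and Chebyshev's inequality, $\lambda_t/\sigma\to g'(p')>a$ in probability under the weighted laws. Removing the weight gives
\[
\liminf\frac1{\sigma t}\ln\P(\lambda_t>\sigma a)\ge g(p')-p'g'(p').
\]
Let $p'\downarrow p$.
\end{proof}

\subsection{Higher-dimensional kernels}

\begin{theorem}\label{thm:main3}
Let $\cN$ have any dimension and let $\nu=\kappa\sigma$ with $\kappa$ fixed. Suppose that Assumptions~\ref{n} and \eqref{irr} hold. Then $\lambda_\infty/\sigma\to\lambda^b_\infty$ as $\sigma\to0$, for every choice of ergodic invariant measures.
\end{theorem}

\begin{proof}
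Let $u$ be stationary. For the upper bound, take a sequence $\sigma\to0$ that realizes $\limsup\lambda_\infty/\sigma$ and along which the law of $\xi(0)$ converges. By Lemma~\ref{l:fin}, $\|\Phi(T/\sigma)\|$ converges in law to $\|\Psi(T)\|$, where $b(0)$ has the limiting law. Both norms are at most one. So \eqref{king} and Fatou's lemma give
\[
\limsup_{\sigma\to0}\lambda_\infty/\sigma\le\kappa+T^{-1}\E\ln\|\Psi(T)\| .
\]
Apply \eqref{irr} to a basis of $\cN$. By Fatou's lemma again, the upper limit of the right-hand side as $T\to\infty$ is at most $\lambda_\infty^b$.

For the lower bound, let $v(0)\in\cN$ be a unit vector and fix $T\ge1$. Given $s\ge0$, let $\vartheta$ be the direction of $P_cv(s)$, or $\vartheta=v(0)$ if this projection vanishes. Proposition~\ref{p:dq} gives $\E\|\hat v(s)-\vartheta\|^2\le C\sigma^2$. Let $\Psi_s$ belong to the amplitude equation started in $\xi(s)$ and driven by the noise after time $s$. Then $\ln\|\Psi_s(T)\vartheta\|=\cO(1)$. By Lemma~\ref{l:fin},
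\[
\ln\frac{\|v(s+T/\sigma)\|}{\|v(s)\|}-\ln\|\Psi_s(T)\vartheta\|\to0
\]
in probability as $\sigma\to0$, uniformly in $s$. By \eqref{norm}, the first term has modulus at most $\int_s^{s+T/\sigma}(\Lambda+\|B\|)\dd t$. The integral of $\Lambda$ has mean at most $C\sigma T$, and the integral of $\|B\|$ is $\cO(1)$. So the convergence holds in $L^1(\Omega)$, uniformly in $s$. Averaging over $s=jT/\sigma$ and using \eqref{king} gives
\[
\liminf_{\sigma\to0}\lambda_\infty/\sigma\ge\kappa+\inf T^{-1}\E\ln\|\Psi(T)\vartheta\| .
\]
The infimum is over the pairs in Lemma~\ref{l:irr}, with $M$ given by Lemma~\ref{l:mom}(b). Let $T\to\infty$.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples $\cH=L^2$, $X=L^4$ and $\cF(u)=-u^3$. Assumptions~\ref{a} and~\ref{f} hold with $\alpha=1/4$.

\subsection{Allen--Cahn}

Let $A=\partial_x^2+1$ on $[0,\pi]$ with Dirichlet conditions, so that $e=\sqrt{2/\pi}\,\sin$. Let $W$ be any noise satisfying Assumptions~\ref{s}. Here positivity replaces Proposition~\ref{p:dq}, through a known averaging inequality (compare \cite{HSV}). The ground state transform of $A$ generates a diffusion $(x_s)$ with invariant law $e(x)^2\dd x$. Write $\mathbf E$ for the expectation of its stationary version. The Feynman--Kac formula and Jensen's inequality give
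\[
\la\Phi(t)e,e\ra=\mathbf E\exp\Big(-3\int_0^tu(s,x_s)^2\dd s\Big)\ge\exp\Big(-\int_0^tq\dd s\Big).
\]
This holds first for bounded continuous $u$, and the inequality extends to $u\in L^4(0,t;L^4)$ by approximation. Together with \eqref{app2} and Theorem~\ref{thm:main1}(a), it yields the conclusion of Theorem~\ref{thm:main1}(c). So I.--III.\ hold in full.

\subsection{Swift--Hohenberg}

Let $A=-(1+\partial_x^2)^2$, either on $[0,n\pi]$ with Neumann conditions or on $[0,2n\pi]$ with periodic conditions, and let $Q=\mathrm{Id}$. The norm of $\cH^{1/2}$ is equivalent to that of $H^2$, and $Z$ is continuous in space and time. So parts (i) and (ii) of Assumptions~\ref{n} hold, with $Y$ the space of continuous functions.

We verify (iii). Let $\|v\|=1$ and $\|v\|_{1/2}\le N$. Then $\|v\|_\infty\ge c$ and $\|v'\|_\infty\le CN$. Hence $|v|\ge c/2$ on an open interval $J$ of length $c'/N$. Choose $\phi\in C_c^\infty(J)$ with $\phi\ge0$, $\int\phi=1$ and $\|\phi\|_{C^3}\le CN^4$. Put
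\[
\varphi=\phi\cos+(\phi\sin)',\qquad h_1=1,\qquad h_2=-\varphi/v ,
\]
with $h_2=0$ outside $J$. Then $\cF(h_1,h_2,v)=\varphi$ and $\|h_2\|_{H^2}\le CN^6$. For $y\in H^2$,
\[
\la\varphi,y\ra=\int\phi\,(y\cos-y'\sin)\dd x .
\]
Thus $\|\varphi\|_{-1/2}\le C$ and $\la\varphi,\cos\ra=1$. As $\cos\in\cN$, multiplying $h_2$ by a bounded factor achieves $\|P_c\varphi\|=1$.

For Neumann conditions, $\cN$ is spanned by the cosine and $\gamma=3/(2n\pi)$. So I.--III.\ hold in full. For instance, at $\nu=0$, formula \eqref{lb} gives
\[
\lambda_\infty=-3\sqrt{\frac3{n\pi}}\;\frac{\Gamma(3/4)}{\Gamma(1/4)}\;\sigma+O(\sigma^2).
\]

For periodic conditions, $\cN$ is spanned by sine and cosine, and \eqref{ae} reads
\[
\mathrm{d}b=\Big(\kappa b-\frac3{4n\pi}|b|^2b\Big)\dd T+\mathrm{d}\beta\qquad\text{in }\R^2 .
\]
This is the Hopf normal form with additive noise, without rotation or shear. For this equation \eqref{irr} holds and $\lambda_\infty^b<0$ for every $\kappa$; see \cite[Section 1 and Proposition 2.1]{Bax1}. Theorem~\ref{thm:main3} gives $\lambda_\infty=\sigma(\lambda^b_\infty+o(1))$, which is negative for small $\sigma$.

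\end{document}
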